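\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{exa}[theorem]{Example}
\newenvironment{example}{\begin{exa}\rm}{\end{exa}}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{$\blacksquare$\medskip}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\H{\mathcal H}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\vfi{\varphi}
\def\Aut{{\rm Aut}}
\def\Aff{{\rm Aff}}
\def\Ad{{\rm Ad}}
\def\Int{{\rm Int}}
\def\Xss{X_{\rm ss}}
\def\Ulin{U_T^{\rm lin}}

\begin{document}

\title{Spectral gap and strong ergodicity for groups of affine transformations of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
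\maketitle

\begin{abstract}
Let $G$ be a connected Lie group, $\Ga$ a lattice in $G$, and $H$ a countable group of affine transformations of $X=G/\Ga$. Bekka and Guivarc'h determined when the action of $H$ has a spectral gap in the case where $G$ is nilpotent. We do so for every $G$ without compact simple quotient. The criterion involves the semisimple factor of $X$ and a torus which need not be a factor of $X$; it yields a negative answer to their question on amenable factors.

With no restriction on $G$, we prove their conjecture that the action of $H$ has a spectral gap as soon as it is strongly ergodic.

For a nilmanifold, we show that the norm of an averaging operator on $L^2_0(X)$ is at most the square root of its norm on the maximal torus factor. The exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

Suppose that a countable group $H$ acts on a probability space $(X,\nu)$ and preserves $\nu$. Write $U^0_X$ for the associated unitary representation on the space $L^2_0(X)$ of functions with mean zero. The action has a \emph{spectral gap} if $U^0_X$ has no almost invariant vectors. For a unitary representation $\pi$ and a probability measure $\mu$ on $H$, set $\pi(\mu)=\sum_h\mu(h)\pi(h)$. When $\mu$ has full support, $\pi$ has almost invariant vectors exactly when $\Vert\pi(\mu)\Vert=1$.

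A sequence of measurable sets $A_n$ is \emph{asymptotically invariant} if $\nu(hA_n\triangle A_n)\to0$ for every $h\in H$. The action is \emph{strongly ergodic} if $\nu(A_n)(1-\nu(A_n))\to 0$ for all such sequences. A spectral gap implies strong ergodicity, and the converse fails in general \cite{Sc}.

Let $G$ be a connected Lie group, $\Ga$ a lattice in $G$ and $X=G/\Ga$. Passing to the universal cover does not change $X$, so we take $G$ simply connected. Let $\Aut(G,\Ga)$ be the group of automorphisms $\vfi$ of $G$ with $\vfi(\Ga)=\Ga$. An element $h=(a,\vfi_h)$ of $\Aff(X)=G\rtimes\Aut(G,\Ga)$ acts on $X$ by $g\Ga\mapsto a\vfi_h(g)\Ga$. We set $D(h)=\Int(a)\circ\vfi_h$, where $\Int(a)$ is conjugation by $a$. Then $D:\Aff(X)\to \Aut(G)$ is a homomorphism and
$$h(gx)=D(h)(g)\,h(x)\qquad\text{for all}\quad g\in G,\ x\in X.$$

Assume for a moment that $G$ is nilpotent, and let $T$ be the maximal torus factor of $X$. Bekka and Guivarc'h \cite[Theorem 1]{BG} proved that a countable subgroup $H$ of $\Aff(X)$ has a spectral gap on $X$ if and only if it has one on $T$, and that this happens if and only if $T$ has no non-trivial invariant factor torus on which $D(H)$ is virtually abelian. Their results were later carried over to solenoids \cite{BF} and to automorphisms of $S$-adic nilmanifolds \cite{BG2}. Outside the nilpotent case, Furman and Shalom had treated non-compact simple groups \cite[Theorem 6.10]{FS}, and Bekka and Cornulier the action of $G$ itself \cite{BC}.

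Three problems are left open in \cite{BG}. For general $G$, is the absence of a spectral gap always due to a homogeneous factor on which $H$ has amenable closure? Is strong ergodicity always equivalent to the existence of a spectral gap, as conjectured there? Can the result for nilmanifolds be made effective? We answer all three.

Let $R$ be the solvable radical of $G$. For our first result, we assume that
$$\Ga \text{ has dense image in every compact semisimple quotient of } G. \leqno{(*)}$$
This is automatic if $G$ has no compact simple quotient. Under $(*)$, the subgroup $R\Ga$ is closed (Lemma~\ref{Lem-Structure}), and $\Aff(X)$ acts on the two spaces
$$\Xss=G/R\Ga\qquad\text{and}\qquad T=G\big/\,\overline{[G,G](\Ga\cap R)}.$$
The first is the semisimple factor of $X$. The second is a torus, which in general is \emph{not} a factor of $X$. Either may be a point.

By an \emph{$H$-invariant factor} of $\Xss$ we mean a space $\bar S/\bar\Ga$, where $\bar S$ is the quotient of $G/R$ by a closed normal $D(H)$-invariant subgroup and the image $\bar\Ga$ of $\Ga$ is discrete. It is non-trivial if $\dim\bar S>0$.

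\begin{theorem}\label{Theo1}
Assume $(*)$, and let $H$ be a countable subgroup of $\Aff(X)$. The following are equivalent:
\begin{itemize}
\item[(i)] $H$ has a spectral gap on $X$.
\item[(ii)] $H$ has a spectral gap on $\Xss$ and on $T$.
\end{itemize}
If $G$ has no compact simple quotient, they are also equivalent to:
\begin{itemize}
\item[(iii)] There is no non-trivial $H$-invariant factor $\bar S/\bar\Ga$ of $\Xss$ such that the image of $D(H)$ in $\Aut(\bar S)$ has amenable closure, and there is no non-trivial $H$-invariant factor torus $\bar T$ of $T$ such that the image of $D(H)$ in $\Aut(\bar T)$ is virtually abelian.
\end{itemize}
\end{theorem}

For nilpotent $G$ this is the theorem of Bekka and Guivarc'h. It may be compared with the results of Brezin and Moore \cite{BM}, which reduce ergodic properties of homogeneous flows to a semisimple and a solvable factor.

The torus $T$ cannot be replaced by a factor of $X$. For $G=SL_2(\R)\times\R$, we exhibit an action of $SL_2(\Z)$ which has no spectral gap and is non-amenable on every non-trivial factor (Example~\ref{Exa-Counter}). So the first question has a negative answer. The answer is positive for many groups, for instance for solvable groups and for perfect groups without compact simple quotient (Remark~\ref{Rem-Positive}).

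Hypothesis $(*)$ cannot be dropped (Example~\ref{Exa-Compact}). We do not obtain an algebraic criterion like (iii) when $G$ has compact simple quotients. Already for $G=SL_2(\R)\times SU(2)$, this runs into the open problem of whether all dense subgroups of $SU(2)$ have a spectral gap; see the introduction of \cite{KS}, and \cite{PS}.

Our second result proves the conjecture without any hypothesis on $G$. It also allows non-discrete stabilizers, for which $\Aff(G/\Ga)$ is defined in the same way.

\begin{theorem}\label{Theo2}
Let $G$ be a connected Lie group and $\Ga$ a closed subgroup such that $X=G/\Ga$ has a $G$-invariant probability measure. A countable subgroup of $\Aff(X)$ has a spectral gap on $X$ if and only if its action is strongly ergodic.
\end{theorem}

Besides the cases mentioned above, this equivalence was known for translations on a compact group \cite[Proposition 3.1]{AE}; see also \cite{CI} and \cite{BIS}. These proofs enlarge a small almost invariant set by means of transformations commuting with $H$. Such transformations are not available here, even for rotations of the $2$-sphere. We use instead a level set of the Hardy--Littlewood maximal function, which commutes with all similarities.

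The third result makes the theorem of Bekka and Guivarc'h effective.

\begin{theorem}\label{Theo3}
Let $X$ be a compact nilmanifold and $T$ its maximal torus factor. For every countably supported probability measure $\mu$ on $\Aff(X)$,
$$\Vert U_T^0(\mu)\Vert\ \leq\ \Vert U_X^0(\mu)\Vert\ \leq\ \Vert U_T^0(\mu)\Vert^{1/2}.$$
For the three-dimensional Heisenberg nilmanifold of Section~\ref{S-Nil}, no inequality $\Vert U_X^0(\mu)\Vert\leq C\Vert U_T^0(\mu)\Vert^{\alpha}$ with $\alpha>1/2$ holds for all $\mu$.
\end{theorem}

Estimates for all of $L^2_0(X)$ were known for Heisenberg nilmanifolds (\cite{BH}, \cite{BG2}) and for one further two-step example \cite[Example 35]{BG}; in dimension three, \cite{BH} gives the exponent $1/4$. Our exponent depends neither on the dimension nor on the nilpotency step. The proof uses the fibred tensor product of Chatterji, Witte Morris and Shah \cite{CMS}, and shows that it is needed for only one layer of the central series.

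Sections~\ref{S-AI} and~\ref{S-Max} contain the maximal function argument. Sections~\ref{S-Major}--\ref{S-Nil} lead to Theorem~\ref{Theo3}, and Sections~\ref{S-Amen} and~\ref{S-SS} to Theorem~\ref{Theo2}. Theorem~\ref{Theo1} is proved in Section~\ref{S-Main}, and the examples are in Section~\ref{S-Exa}.

\section{Asymptotically invariant sets and densities}\label{S-AI}

Throughout, $H$ is countable, probability spaces are standard, actions on them preserve the measure, and Hilbert spaces are separable. If a Lie group $P$ acts on $X$, we write $X_P$ for the factor given by the $P$-invariant sets, so that $L^2(X_P)=L^2(X)^P$. By Mackey's point realization theorem, we may take the actions on such factors to be Borel actions.

A \emph{density} is a function $f\geq0$ with $\int f\,d\nu=1$. A sequence of densities is asymptotically invariant if $\Vert f_n\circ h-f_n\Vert_1\to0$ for every $h\in H$. We shall work with two properties of an action:
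\begin{itemize}
\item[(NS)] There is $c>0$ such that no asymptotically invariant sequence of sets satisfies $\lim_n\nu(A_n)\in(0,c)$.
\item[(UI)] Every asymptotically invariant sequence of densities is uniformly integrable.
\end{itemize}
A strongly ergodic action has (NS).

\begin{lemma}\label{Lem-Basic}
\begin{itemize}
\item[(i)] An action has a spectral gap if and only if it is ergodic and has {\rm (UI)}.
\item[(ii)] Both {\rm (NS)} and {\rm (UI)} pass to factors and to subgroups of finite index. If a subgroup of $H$ has {\rm (UI)}, so has $H$.
\item[(iii)] Let $Y$ be a factor of $X$ with {\rm (UI)}. If $L^2(X)\ominus L^2(Y)$ has no almost invariant vectors, or if $X\to Y$ is a finite covering of homogeneous spaces, then $X$ has {\rm (UI)}.
\end{itemize}
\end{lemma}
\begin{proof}
(iii) Let $(f_n)$ be an asymptotically invariant sequence of densities. The unit vectors $\sqrt{f_n}$ are almost invariant in $L^2(X)$. In the first case, $\eta_n=\EE(\sqrt{f_n}\,|\,Y)$ therefore satisfies $\Vert\sqrt{f_n}-\eta_n\Vert_2\to0$, whence $\Vert f_n-\eta_n^2\Vert_1\to0$. The densities $\eta_n^2/\Vert\eta_n\Vert_2^2$ on $Y$ are asymptotically invariant, hence uniformly integrable, and so are the $f_n$. For a covering of degree $d$, use $f_n\leq d\,\EE(f_n|Y)$.

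(i) A spectral gap gives ergodicity, and it gives (UI) by (iii) with $Y$ a point. Conversely, by the theorem of Rosenblatt \cite{Ro} and Schmidt \cite{Sc}, an ergodic action without spectral gap admits sets $A_n$ with $0<\nu(A_n)\to0$ and $\nu(hA_n\triangle A_n)/\nu(A_n)\to0$ for all $h$. The densities $1_{A_n}/\nu(A_n)$ violate (UI).

(ii) Only the passage to a subgroup $H_0$ of finite index needs an argument. Let $s_1=e,s_2,\dots,s_d$ represent $H/H_0$. If $(A_n)$ and $(f_n)$ are asymptotically invariant under $H_0$, then $A_n'=\bigcup_i s_iA_n$ and $f_n'=d^{-1}\sum_i f_n\circ s_i^{-1}$ are asymptotically invariant under $H$. Moreover, $\nu(A_n)\leq\nu(A_n')\leq d\,\nu(A_n)$ and $f_n\leq d\,f_n'$.
\end{proof}

\begin{lemma}\label{Lem-Level}
Let $F_n$ be real measurable functions such that $F_n\circ h-F_n\to0$ in measure for every $h\in H$. Every interval $[a,b]$ with $a<b$ contains a number $t$ such that the sets $\{F_n>t\}$ are asymptotically invariant along a subsequence.
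\end{lemma}
\begin{proof}
Set $A_{n,t}=\{F_n>t\}$. By Fubini's theorem,
$$\int_a^b\nu(h^{-1}A_{n,t}\triangle A_{n,t})\,dt\leq\int_X\min(|F_n\circ h-F_n|,\,b-a)\,d\nu\longrightarrow0.$$
As $H$ is countable, along a subsequence the integrand on the left tends to $0$ for almost every $t$ and every $h$.
\end{proof}

\section{A maximal function argument}\label{S-Max}

Let $E$ be either a Euclidean vector space or a compact connected Lie group with a bi-invariant Riemannian metric. Write $|u|$ for the distance from $u\in E$ to the identity, $E_r=\{u:|u|<r\}$, and $v(r)$ for the Haar measure of $E_r$. There is a constant $C_1$ with $v(9r)\leq C_1v(r)$ for all $r>0$.

Suppose that $E$ acts on $(X,\nu)$. For an integrable Borel function $f$, set
$$Mf(x)=\sup_{r>0}\frac1{v(r)}\int_{E_r}|f(ux)|\,du.$$
The supremum may be taken over rational $r$, so $Mf$ is a Borel function. We have $|f|\leq Mf$ almost everywhere, since the averages converge to $|f|$ in $L^1$ as $r\to0$. We also have the classical inequality
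$$\nu(Mf>t)\leq C_2\Vert f\Vert_1/t\qquad\text{for all}\quad t>0.\leqno{(1)}$$
For a vector space, this is Wiener's maximal ergodic theorem \cite{Wi}. For compact $E$, it is the Hardy--Littlewood inequality for the functions $u\mapsto f(ux)$, integrated over $x$.

The next lemma is a form of Stein's reverse weak type inequality \cite{St}.

\begin{lemma}\label{Lem-Reverse}
Let $f\geq0$ be integrable, $t>0$ and $\Omega=\{Mf>t\}$. There is an $E$-invariant set $I$ with $\nu(I\setminus\Omega)=0$ such that
$$\int_{\Omega\setminus I}f\,d\nu\leq C_1t\,\nu(\Omega).$$
\end{lemma}
\begin{proof}
Let $\rho(x)\in[0,\infty]$ be the supremum of the $r\geq 0$ such that $ux\in\Omega$ for almost every $u\in E_r$. The function $\rho$ is Borel, and $\rho(ux)\leq\rho(x)+|u|$ for all $u$ and $x$. By Fatou's lemma, $u\mapsto Mf(ux)$ is lower semicontinuous, so $\rho>0$ on $\Omega$. The set $I=\{\rho=\infty\}$ is $E$-invariant, and Fubini's theorem gives $\nu(I\setminus\Omega)=0$.

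Define $k(x,u)=f(x)/v(\rho(x)/2)$ if $x\in\Omega\setminus I$ and $|u|<\rho(x)/2$, and $k(x,u)=0$ otherwise. By the definition of $\rho$ and the invariance of $\nu$,
$$\int_{\Omega\setminus I}f\,d\nu=\int_X\int_Ek(x,u)1_\Omega(ux)\,du\,d\nu(x)=\int_\Omega\int_Ek(uz,u^{-1})\,du\,d\nu(z).$$
It suffices to bound the last inner integral by $C_1t$. It vanishes for $z\in I$, so let $z\in\Omega\setminus I$ and $r=\rho(z)$.

If $k(uz,u^{-1})\neq0$, then $|u|<\rho(uz)/2$. Since $|\rho(uz)-r|\leq|u|$, this gives $2r/3<\rho(uz)<2r$. Hence $|u|<r$ and $\rho(uz)/2>r/3$.

By the definition of $r$, there is $u_0\in E_{2r}$ with $Mf(u_0z)\leq t$. As $E_r\subset E_{3r}u_0$, we obtain
$$\int_Ek(uz,u^{-1})\,du\leq\frac1{v(r/3)}\int_{E_{3r}}f(uu_0z)\,du\leq\frac{v(3r)}{v(r/3)}\,t\leq C_1t.$$
\end{proof}

\begin{proposition}\label{Pro-Max}
Let $H$ act on $E$ by automorphisms which are similarities, and let $E\rtimes H$ act on $(X,\nu)$. If the action of $H$ has {\rm (NS)} on $X$ and {\rm (UI)} on $X_E$, then it has {\rm (UI)} on $X$.
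\end{proposition}
\begin{proof}
Otherwise, there are an asymptotically invariant sequence of densities $f_n$, sets $A_n$ with $\nu(A_n)\to0$, and $\delta>0$ such that $\int_{A_n}f_n\,d\nu\geq\delta$ for all $n$.

Each $h\in H$ permutes the balls $E_r$ and multiplies the Haar measure by a constant. Hence $M(f\circ h)=(Mf)\circ h$, and
$$|(Mf_n)\circ h-Mf_n|\leq M(f_n\circ h-f_n).$$
By (1), the right-hand side tends to $0$ in measure.

Let $c$ be the constant in (NS). By Lemma~\ref{Lem-Level}, we can choose $t>C_2/c$ and pass to a subsequence so that the sets $\Omega_n=\{Mf_n>t\}$ are asymptotically invariant and $\nu(\Omega_n)$ converges. The limit is at most $C_2/t<c$, so it is $0$.

Let $I_n$ be the set given by Lemma~\ref{Lem-Reverse} for $f_n$. Since $f_n\leq t$ almost everywhere outside $\Omega_n$,
$$\delta\leq\int_{A_n}f_n\,d\nu\leq t\,\nu(A_n)+C_1t\,\nu(\Omega_n)+\int_{I_n}\EE(f_n|X_E)\,d\nu.$$
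The densities $\EE(f_n|X_E)$ are asymptotically invariant, hence uniformly integrable, and $\nu(I_n)\leq\nu(\Omega_n)\to0$. So the right-hand side tends to $0$, a contradiction.
\end{proof}

\section{A majoration principle for nilpotent groups}\label{S-Major}

For a quasi-invariant measure $m$ on a space acted upon by a group, let $\la_m$ be the associated unitary representation on $L^2(m)$. We identify the dual group of a vector group $A$ with $A^*$, by means of $\ell\mapsto e^{2\pi i\ell}$.

We use Herz's majoration principle \cite{He} in the following form. Let $\pi$ be a unitary representation of a Lie group containing $A$ as a closed normal subgroup. Let $m$ be a measure on $A^*$ representing the maximal spectral type of $\pi|_A$. Then $m$ is quasi-invariant and
$$\Vert\pi(\mu)\Vert\leq\Vert\la_m(\mu)\Vert\leqno{(2)}$$
for every countably supported probability measure $\mu$. Indeed, let $|\xi|\in L^2(m)$ be the square root of the density of the spectral measure of a vector $\xi$. Then $|\xi|$ has the same norm as $\xi$, and we have $|\pi(g)\xi|=\la_m(g)|\xi|$ and $|\langle\xi,\eta\rangle|\leq\langle|\xi|,|\eta|\rangle$.

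Let $B$ be a connected and simply connected nilpotent Lie group on which $H$ acts by automorphisms. Set $B^1=B$, $B^{k+1}=[B,B^k]$ and $V=B/B^2$.

\begin{proposition}\label{Pro-Major}
Let $(\pi,\H)$ be a unitary representation of $B\rtimes H$ without non-zero $B$-fixed vectors. There is an $H$-quasi-invariant measure $m$ on $V^*\setminus\{0\}$ such that
$$\Vert\pi(\mu)\Vert^2\leq\Vert\la_m(\mu)\Vert$$
for every probability measure $\mu$ on $H$.
\end{proposition}
\begin{proof}
Write $\pi=\bigoplus_{k\geq1}\pi_k$, where $\pi_k$ acts on $\H^{B^{k+1}}\ominus\H^{B^k}$. For every $k$ we construct a representation $\sigma_k$ of $V\rtimes H$, without non-zero $V$-fixed vectors, such that $\Vert\pi_k(\mu)\Vert^2\leq\Vert\sigma_k(\mu)\Vert$. The proposition then follows from (2), with $m$ the maximal spectral type of $\bigoplus_k\sigma_k|_V$.

For $k=1$, take $\sigma_1=\pi_1$. For $k\geq2$, replace $B$ by $B/B^{k+1}$. Then $Z=B^k$ is central and has no non-zero fixed vector under $\pi_k$.

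\medskip\noindent
$\bullet$ \emph{First case: $k\geq3$.} The group $A=B^{k-1}$ is abelian and is centralized by $B^2$, since $2k-2\geq k+1$. We identify $A$ and $Z$ with their Lie algebras. Let $m'$ be the maximal spectral type of $\pi_k|_A$. The group $B$ acts on $A^*$ through $V$, by
$$v\cdot\ell=\ell-\ell([v,\,\cdot\,]).$$
So $\sigma_k=\la_{m'}$ is a representation of $V\rtimes H$, and $\Vert\pi_k(\mu)\Vert\leq\Vert\sigma_k(\mu)\Vert$ by (2).

A non-zero $V$-fixed vector would give a non-zero $V$-invariant finite measure which is absolutely continuous with respect to $m'$. By Poincar\'e recurrence, almost every $\ell$ for this measure satisfies $\ell([v,\,\cdot\,])=0$ for all $v$ in a basis of $V$. Such an $\ell$ vanishes on $[B,A]=Z$. This is impossible, because $m'$ is carried by $\{\ell:\ell|_Z\neq0\}$.

\medskip\noindent
$\bullet$ \emph{Second case: $k=2$.} We use the fibred tensor product of \cite[Section 3]{CMS}. Disintegrate the space of $\pi_2$ as $\int^\oplus\H_\chi\,dm'(\chi)$ over $Z^*\setminus\{0\}$. The group $B$ acts on $\H_\chi$ by a representation $\tau_\chi$, in which $Z$ acts by the character $\chi$. An element $h\in H$ acts by
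$$(\pi_2(h)\xi)(\chi)=r(h,\chi)^{1/2}\,w(h,\chi)\,\xi(h^{-1}\chi),$$
where $r$ is the Radon--Nikodym derivative and $w(h,\chi):\H_{h^{-1}\chi}\to\H_\chi$ is unitary. Replacing $\tau_\chi$ by $\tau_\chi\otimes\overline{\tau_\chi}$ and $w$ by $w\otimes\overline w$, we obtain a representation $\sigma_2$ of $B\rtimes H$ on $\int^\oplus\H_\chi\otimes\overline{\H_\chi}\,dm'(\chi)$. It is trivial on $Z=B^2$.

A non-zero $V$-fixed vector would give, for some $\chi\neq0$, a non-zero Hilbert--Schmidt operator commuting with $\tau_\chi$. Then $\tau_\chi$ would have a subrepresentation of finite dimension $d\geq1$. Its determinant is trivial on $Z=[B,B]$, so $d\chi=0$, which is absurd.

For a vector $\xi$, set $\xi^\sharp(\chi)=\xi(\chi)\otimes\overline{\xi(\chi)}/\Vert\xi(\chi)\Vert$, with $0/0=0$. Then $\Vert\xi^\sharp\Vert=\Vert\xi\Vert$ and $(\pi_2(h)\xi)^\sharp=\sigma_2(h)\xi^\sharp$. For unit vectors $\xi$ and $\eta$, the Cauchy--Schwarz inequality gives
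$$|\langle\xi,\eta\rangle|^2\leq\int\frac{|\langle\xi(\chi),\eta(\chi)\rangle|^2}{\Vert\xi(\chi)\Vert\Vert\eta(\chi)\Vert}\,dm'\cdot\int\Vert\xi(\chi)\Vert\Vert\eta(\chi)\Vert\,dm'\leq\langle\xi^\sharp,\eta^\sharp\rangle.$$
Applying Jensen's inequality, as in Nevo's spectral transfer principle \cite{Ne}, we get
$$|\langle\pi_2(\mu)\xi,\eta\rangle|^2\leq\sum_h\mu(h)\,|\langle\pi_2(h)\xi,\eta\rangle|^2\leq\langle\sigma_2(\mu)\xi^\sharp,\eta^\sharp\rangle\leq\Vert\sigma_2(\mu)\Vert.$$
\end{proof}

The following qualitative consequence is known; it can be obtained from \cite{CMS} and \cite{Raja}.

\begin{corollary}\label{Cor-Major}
Let $\pi$ be as in Proposition~\ref{Pro-Major}. If $H$ fixes no probability measure on $\PP(V^*)$, then $\pi|_H$ has no almost invariant vectors.
\end{corollary}
\begin{proof}
Otherwise, taking $\mu$ of full support, we find almost invariant unit vectors $\xi_n$ for $\la_m$. Any weak limit of the images of the measures $|\xi_n|^2m$ on $\PP(V^*)$ is $H$-invariant.
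\end{proof}

\section{Comparison with the action on a torus}\label{S-Torus}

Let $\Ga$ be a lattice in $G$, and let $p:G\to T$ be a continuous homomorphism onto a torus whose kernel is invariant under $\Aut(G,\Ga)$. We do not assume that $p(\Ga)$ is trivial. An element $h=(a,\vfi_h)$ acts on $T$ by $t\mapsto p(a)+\vfi_h(t)$. Let $\Ulin$ be the representation on $L^2_0(T)$ given by the automorphisms $\vfi_h$ alone. It is the permutation representation on $\ell^2(\widehat T\setminus\{0\})$.

\begin{proposition}\label{Pro-Torus}
For every countably supported probability measure $\mu$ on $\Aff(X)$, where $X=G/\Ga$, we have
$$\Vert U^0_T(\mu)\Vert=\Vert\Ulin(\mu)\Vert\leq\Vert U_X^0(\mu)\Vert.$$
\end{proposition}
\begin{proof}
Let $H$ be the group generated by the support of $\mu$. Choose a Borel section $s:X\to G$ and set $F=p\circ s$. For $h=(a,\vfi_h)\in H$, we have $s(hx)\in a\vfi_h(s(x))\Ga$. Hence
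$$F(hx)-\vfi_h(F(x))\in p(a)+p(\Ga).$$
All these differences lie in one countable subset $C$ of $T$. By recurrence in the compact metrizable group $T^C$, there are integers $n_j\to\infty$ such that $n_jc\to0$ for every $c\in C$.

For a trigonometric polynomial $f$ on $T$, set $f_j(x)=f(n_jF(x))$. The measure $F_*\nu$ is absolutely continuous, so $\int_Xf_j\to\int_Tf$ by the Riemann--Lebesgue lemma. By the choice of $n_j$, the bounded functions $f_j\circ h-(f\circ\vfi_h)_j$ tend to $0$ pointwise. Therefore
$$\langle f_j\circ h,f'_j\rangle\longrightarrow\langle f\circ\vfi_h,f'\rangle$$
for all trigonometric polynomials $f,f'$ and all $h\in H$. Taking $f$ and $f'$ with mean zero, we obtain $\Vert\Ulin(\mu)\Vert\leq\Vert U^0_X(\mu)\Vert$.

The special case $X=T$ gives $\Vert\Ulin(\mu)\Vert\leq\Vert U^0_T(\mu)\Vert$. The reverse inequality follows by taking absolute values of Fourier coefficients, as in \cite[Proposition 19]{BG}.
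\end{proof}

\section{Proof of Theorem~\ref{Theo3}}\label{S-Nil}

For a rational affine subspace $L\neq\{0\}$ of $\R^d$, let $m_L$ be the Lebesgue measure on $L$, normalized so that the integer vectors parallel to $L$ form a lattice of covolume one. If $L$ is a point, $m_L$ is the Dirac measure. The $m_L$ are mutually singular, and their sum $m_{\mathbf Q}$ is $\sigma$-finite and invariant under $GL_d(\Z)$.

\begin{lemma}\label{Lem-Riemann}
Let $\la$ be the representation of $GL_d(\Z)$ on $\ell^2(\Z^d\setminus\{0\})$. Then $\Vert\la_{m_{\mathbf Q}}(\mu)\Vert\leq\Vert\la(\mu)\Vert$ for every probability measure $\mu$ on $GL_d(\Z)$.
\end{lemma}
\begin{proof}
We have $L^2(m_{\mathbf Q})=\bigoplus_LL^2(m_L)$. It suffices to test the operator on vectors $f=(f_L)$ and $g=(g_L)$ with finitely many non-zero components, each non-negative, continuous and compactly supported in $L\setminus\{0\}$. For $x\in\Z^d\setminus\{0\}$, set
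$$f^{(n)}(x)=\Big(\sum_{L\ni x/n}n^{-\dim L}f_L(x/n)^2\Big)^{1/2},$$
and define $g^{(n)}$ likewise. Let $n\to\infty$ along the factorials. By convergence of Riemann sums, $\Vert f^{(n)}\Vert\to\Vert f\Vert$ and $\Vert g^{(n)}\Vert\to\Vert g\Vert$. By the Cauchy--Schwarz inequality, for $\ga\in GL_d(\Z)$,
$$\langle\la(\ga)f^{(n)},g^{(n)}\rangle\geq\sum_Ln^{-\dim L}\sum_{y\in L\cap n^{-1}\Z^d}f_{\ga^{-1}L}(\ga^{-1}y)\,g_L(y).$$
The right-hand side tends to $\langle\la_{m_{\mathbf Q}}(\ga)f,g\rangle$. Now sum against $\mu$ and apply Fatou's lemma.
\end{proof}

\noindent\textbf{Proof of the inequalities in Theorem~\ref{Theo3}}\ Let $X=N/\La$ and $V=N/[N,N]$. Let $V_\Z$ be the image of $\La$ in $V$, and identify $V^*$ with $\R^d$ so that the dual lattice $V_\Z^*=\widehat T$ becomes $\Z^d$. The first inequality holds because $T$ is a factor of $X$.

Let $H$ be the group generated by the support of $\mu$; it acts on $N$ through $D$. We apply Proposition~\ref{Pro-Major} to the representation of $N\rtimes H$ on $L^2_0(X)$.

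\medskip\noindent
\textbf{Claim:} The spectral type of each $\sigma_k|_V$ is absolutely continuous with respect to $m_{\mathbf Q}$.
\medskip

Granting this, $\la_m$ is a subrepresentation of $\la_{m_{\mathbf Q}}$. Lemma~\ref{Lem-Riemann} and Proposition~\ref{Pro-Torus} then give
$$\Vert U_X^0(\mu)\Vert^2\leq\Vert\la_m(\mu)\Vert\leq\Vert\Ulin(\mu)\Vert=\Vert U^0_T(\mu)\Vert.$$

The claim is clear for $\sigma_1$, which acts on $L^2_0(T)$. For $k\geq2$ we may assume that $N^{k+1}$ is trivial, because $\La$ meets every term of the central series in a lattice.

Let $k\geq3$ and $A=N^{k-1}$. The $A$-orbit of $n\La$ is the torus $A/n(A\cap\La)n^{-1}$. Hence $m'$ is carried by the countably many orbits $V\cdot\ell$, where $\ell\in A^*$ is integral on $A\cap\La$. The stabilizer $V_\ell=\{v:\ell([v,A])=0\}$ is a rational subspace. So $\sigma_k|_V$ is a direct sum of regular representations of groups $V/V_\ell$. The spectral type of such a summand is the Lebesgue measure on the rational subspace $V_\ell^\perp$.

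Let $k=2$. The measure $m'$ is carried by the $\chi\in Z^*$ which are integral on $Z\cap\La$, so $\sigma_2|_V$ is a direct sum of representations $\tau_\chi\otimes\overline{\tau_\chi}$. The radical $V_\chi$ of the form $\chi([\,\cdot\,,\,\cdot\,])$ on $V$ is rational. Suppose that $\ga\in\La$ projects into $V_\chi$. For $n\in N$ we have $\ga n\La=(\ga n\ga^{-1}n^{-1})n\La$, and the commutator lies in the kernel of $\chi$. Thus $\tau_\chi(\ga)=I$. It follows that the spectral type of $\tau_\chi\otimes\overline{\tau_\chi}$ is carried by $V^*_\Z+V_\chi^\perp$.

On the other hand, conjugation by $\tau_\chi(n)\otimes I$ multiplies $\tau_\chi\otimes\overline{\tau_\chi}$ by the character $\chi([n,\,\cdot\,])$, and these characters fill $V_\chi^\perp$. So the spectral type is invariant under translations by $V_\chi^\perp$. On each of the countably many rational translates of $V_\chi^\perp$ which carry it, it is therefore either zero or the Lebesgue class. This proves the claim. $\blacksquare$

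\medskip\noindent\textbf{Proof of the optimality of the exponent}\ Let $N=\R^2\times\R$ with the product $(x,t)(x',t')=(x+x',t+t'+\det(x,x'))$, and let $\La=\Z^2\times\Z$. The group $SL_2(\Z)$ acts on the first coordinate.

By the Stone--von Neumann theorem, the subspace of $L^2_0(X)$ on which the centre acts by $e^{2\pi it}$ has the form $L^2(\R)\otimes\mathbf C^r$ with $1\leq r<\infty$. An element $\ga\in SL_2(\Z)$ acts on it as $\omega(\ga)\otimes W(\ga)$, where $\omega$ is the projective metaplectic representation of $SL_2(\R)$ and $W(\ga)\in U(r)$; see \cite{Fo}.

Let $\psi\in L^2(\R)$ be the unit Gaussian which is an eigenvector of $\omega(SO(2))$. Diagonal matrices act by dilations, so the Cartan decomposition gives
$$|\langle\omega(g)\psi,\psi\rangle|=\Big(\frac2{\Vert g\Vert+\Vert g\Vert^{-1}}\Big)^{1/2}\geq\Vert g\Vert^{-1/2},$$
where $\Vert g\Vert$ is the operator norm. Choose the phase of $\omega(\ga)$ so that this coefficient is positive.

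For large $s$, the set $F_s=\{\ga\in SL_2(\Z):\Vert\ga\Vert\leq s\}$ has $\gg s^2$ elements. As $U(r)$ is compact, there are $W_0\in U(r)$ and a subset $F'_s\subset F_s$ with $|F'_s|\gg s^2$ on which $\Vert W(\ga)-W_0\Vert\leq1/2$. Let $\mu_s$ be the uniform measure on $F_s'$. Testing against $\psi\otimes y$ and $\psi\otimes W_0y$, for a unit vector $y\in\mathbf C^r$, we get
$$\Vert U^0_X(\mu_s)\Vert\geq\tfrac12s^{-1/2}.$$

On the other hand, for every $x\in\R^2\setminus\{0\}$,
$$\sum_{\ga\in F_s}|\ga x|^{-1}\ll\int_{\Vert g\Vert\leq2s}|gx|^{-1}dg\ll|x|^{-1}\int_1^{2s}\frac{1+\log t}{t}\,t\,dt\ll|x|^{-1}s\log s.$$
The first step thickens each $\ga$ by a small neighbourhood of the identity on the left, and the second uses Cartan coordinates. The set $F_s$ is stable under inversion and transposition. Schur's test on $\ell^2(\Z^2\setminus\{0\})$ with the weight $|x|^{-1}$ therefore gives $\Vert U_T^0(\mu_s)\Vert\ll s^{-1}\log s$. Letting $s\to\infty$ excludes every $\alpha>1/2$. $\blacksquare$

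\section{Actions normalizing an amenable Lie group}\label{S-Amen}

\begin{lemma}\label{Lem-Chain}
Let $H$ act by automorphisms on a connected and simply connected nilpotent Lie group $N$. Assume that the image of $H$ in $GL(\mathfrak n)$ has connected Zariski closure. Then there are closed connected $H$-invariant subgroups
$$N=B_0\supset B_1\supset\dots\supset B_r=B$$
with the following properties:
\begin{itemize}
\item[(i)] $B_{j+1}$ contains $[B_j,B_j]$, and $H$ acts on $B_j/B_{j+1}$ by similarities for some Euclidean structure;
\item[(ii)] $H$ fixes no probability measure on $\PP((B/[B,B])^*)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $B_j$ has been constructed, and set $V=B_j/[B_j,B_j]$. If $H$ fixes no probability measure on $\PP(V^*)$, in particular if $V=0$, we stop.

Otherwise, let $\beta$ be an invariant probability measure, and let $W\subset V^*$ be a subspace of minimal dimension with $\beta(\PP(W))>0$. Distinct translates of $\PP(W)$ have the same measure and meet in null sets, so there are only finitely many of them. By Zariski connectedness, $W$ is $H$-invariant.

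The restriction of $\beta$ to $\PP(W)$ vanishes on all proper projective subspaces. By Furstenberg's lemma \cite[Corollary 3.2.2]{Zi}, the image of $H$ in $PGL(W)$ is relatively compact. Hence $H$ acts by similarities on $W$ and on $W^*=V/W^\perp$. Let $B_{j+1}$ be the preimage of $W^\perp$ in $B_j$. The dimension drops at each step, so the process stops.
\end{proof}

The next result involves no lattice, and $X$ is an arbitrary probability space.

\begin{theorem}\label{Theo-Amen}
Let $H$ act by automorphisms on a connected amenable Lie group $Q$, and let $Q\rtimes H$ act on $(X,\nu)$. If the action of $H$ has {\rm (NS)} on $X$ and {\rm (UI)} on $X_Q$, then it has {\rm (UI)} on $X$.

In particular, if $H$ is strongly ergodic on $X$ and has a spectral gap on $X_Q$, then it has a spectral gap on $X$.
\end{theorem}
\begin{proof}
We may assume that $Q$ is simply connected. Let $R$ be its radical and $N$ its nilradical. Then $Q/R$ is a compact semisimple group, and $H$ preserves the metric given by its Killing form.

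Every derivation of $\mathfrak q$ maps $\mathfrak r$ into $\mathfrak n$. So the identity component of $\Aut(\mathfrak q)$, which has finite index, acts trivially on the vector group $R/N$. By Lemma~\ref{Lem-Basic}(ii), we may replace $H$ by a subgroup of finite index. We can thus assume that $H$ acts trivially on $R/N$ and that Lemma~\ref{Lem-Chain} applies. Consider the chain
$$Q\supset R\supset N=B_0\supset B_1\supset\dots\supset B_r=B.$$

Let $P\supset P'$ be two consecutive terms, and set $E=P/P'$. The group $E\rtimes H$ acts on $X_{P'}$, and $(X_{P'})_E=X_P$. The factor $X_{P'}$ has (NS). By Proposition~\ref{Pro-Max}, property (UI) passes from $X_P$ to $X_{P'}$. By induction, $X_B$ has (UI).

By Corollary~\ref{Cor-Major}, $H$ has no almost invariant vectors in $L^2(X)\ominus L^2(X_B)$. So $X$ has (UI), by Lemma~\ref{Lem-Basic}(iii). The last assertion follows from Lemma~\ref{Lem-Basic}(i).
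\end{proof}

\section{The semisimple case and proof of Theorem~\ref{Theo2}}\label{S-SS}

Let $S$ be a connected semisimple Lie group without compact factors, $\Ga$ a lattice in $S$, and $Y=S/\Ga$. We recall the facts that we need.
\begin{itemize}
\item[(a)] $\Ad(\Ga)$ is a lattice in $\Ad(S)$, the map $Y\to\Ad(S)/\Ad(\Ga)$ is a finite covering, and $\Int(\Ga)$ has finite index in $\Aut(S,\Ga)$. If $S$ has trivial centre, there is a unique decomposition $S=S_1\times\dots\times S_r$ such that each $\Ga_i=\Ga\cap S_i$ is an irreducible lattice in $S_i$. The product of the $\Ga_i$ has finite index in $\Ga$. See \cite[Chapter V]{Ra}.
\item[(b)] If $S$ has trivial centre and $\Ga$ is irreducible, then $L^2_0(Y)$ has a dense set of vectors whose matrix coefficients lie in $L^p(S)$, for some $p<\infty$. Consequently, some tensor power of $L^2_0(Y)$ is contained in a multiple of $L^2(S)$. This is the strong spectral gap property; see the introduction of \cite{KS}.
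\item[(c)] If $S$ has trivial centre, a subgroup of $S$ has amenable closure if and only if it fixes a probability measure on the Furstenberg boundary of $S$. In that case it lies in an amenable algebraic subgroup \cite{Mo}.
\end{itemize}

Let $H$ be a countable subgroup of $\Aff(Y)$. By (a), the elements $h=(a,\Int(\ga))$ of $H$ with $\ga\in\Ga$ form a normal subgroup $H_0$ of finite index. Such an element acts on $Y$ as the translation by $a\ga$, and $D(h)=\Int(a\ga)$. When $S$ has trivial centre, we identify $D(H_0)$ with a subgroup of $S$.

The implication (iii) $\Rightarrow$ (i) below is a standard use of (b); compare \cite{FS} and \cite{Ne}.

\begin{proposition}\label{Pro-SS}
The following are equivalent:
\begin{itemize}
\item[(i)] $H$ has a spectral gap on $Y$.
\item[(ii)] The action of $H$ on $Y$ has {\rm (NS)}.
\item[(iii)] There is no non-trivial $H$-invariant factor $\bar S/\bar\Ga$ of $Y$ such that the image of $D(H)$ in $\Aut(\bar S)$ has amenable closure.
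\end{itemize}
\end{proposition}
\begin{proof}
It is clear that (i) implies (ii).

\medskip\noindent
(ii) $\Rightarrow$ (iii). Suppose that such a factor exists. Since (NS) passes to factors, we may assume that it is $Y$ itself and that $S$ has trivial centre. By (c), a subgroup $H_1$ of finite index in $H_0$ acts by translations from a closed connected amenable subgroup $Q$ of $S$.

The action of $H_1$ on $Y_Q$ is trivial and has (NS). So $Y_Q$ is finite, and it has (UI). By Theorem~\ref{Theo-Amen}, the action of $H_1$ on $Y$ has (UI).

On the other hand, as $Q$ is amenable, it carries compactly supported probability measures $\beta_n$ with $\Vert q\beta_n-\beta_n\Vert\to0$ for every $q\in Q$. Since $\dim Q<\dim S$, the $Q$-orbits in $Y$ are null sets. So a point of $Y$ has open neighbourhoods $O_n$ with $\nu({\rm supp}(\beta_n)\,O_n)<1/n$. The densities $\beta_n*1_{O_n}/\nu(O_n)$ are asymptotically invariant under $H_1$ and are not uniformly integrable. This is a contradiction.

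\medskip\noindent
(iii) $\Rightarrow$ (i). Assume first that $S$ has trivial centre. For every $i$, the projection of $D(H_0)$ to $S_i$ has non-amenable closure. Indeed, $H$ permutes the $S_j$ and normalizes $H_0$, so otherwise the product of the $S_j$ in the orbit of $S_i$ would give a factor violating (iii).

The representation of $S$ on $L^2_0(Y)$ is contained in $L^2_0(\prod_iS_i/\Ga_i)$. The latter is a finite direct sum of representations $L^2_0(S_i/\Ga_i)\otimes\tau$, with $\tau$ a representation of the other factors. Suppose that $H_0$ has almost invariant vectors in such a summand. Then it has almost invariant vectors in all its tensor powers and hence, by (b), in a space of vector-valued $L^2$-functions on $S_i$.

Taking squared pointwise norms, we obtain probability measures on $S_i$ which are asymptotically invariant under $D(H_0)$. Any weak limit of their images on the Furstenberg boundary is invariant. This contradicts (c), so $H$ has a spectral gap.

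In general, what we have just proved and Lemma~\ref{Lem-Basic} show that $Y$ has (UI). It remains to prove ergodicity. Dividing by the intersection of $\Ga$ with the centre, we may assume that the centre of $S$ is finite. Each block $S_i$ of $\Ad(S)$ has a simple factor on which the projection of $D(H_0)$ is unbounded. By the Howe--Moore theorem \cite{HM}, an $H_0$-fixed vector of $L^2(Y)$ is fixed by the product $S'$ of the corresponding simple factors of $S$. By irreducibility, $S'\Ga$ is dense in $S$. So the vector is constant.
\end{proof}

We shall use Borel's density theorem in the following form. If a closed subgroup of finite covolume in a connected semisimple Lie group preserves a subspace in a finite-dimensional representation, then so does every non-compact simple factor.

\medskip\noindent\textbf{Proof of Theorem~\ref{Theo2}}\ Let $H$ be strongly ergodic on $X$. Let $Q$ be the preimage in $G$ of the product of the compact simple factors of $G/R$. It is a closed, connected, amenable and characteristic subgroup. The group $Q\rtimes H$ acts on $X$, where $H$ acts on $Q$ through $D$, and $X_Q=G/\overline{Q\Ga}$.

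The subgroup $\overline{Q\Ga}/Q$ has finite covolume in $G/Q$, which is semisimple without compact factors. By Borel's density theorem, its identity component is normal. Dividing by this component, we see that $X_Q$ is the quotient of a semisimple group without compact factors by a lattice, and that $H$ acts on it by affine transformations.

This action has (NS), so it has a spectral gap by Proposition~\ref{Pro-SS}. By Theorem~\ref{Theo-Amen}, $H$ has a spectral gap on $X$. The converse holds for every action. $\blacksquare$

\section{Proof of Theorem~\ref{Theo1}}\label{S-Main}

From now on $\Ga$ is a lattice satisfying $(*)$, and $N$ is the nilradical of $G$.

\begin{lemma}\label{Lem-Structure}
\begin{itemize}
\item[(i)] In a finite-dimensional representation of $G/R$, every $\Ga$-invariant subspace is $G$-invariant.
\item[(ii)] $R\Ga$ is closed, $\Ga\cap R$ is a cocompact lattice in $R$, and $\Ga\cap N$ is a lattice in $N$.
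\item[(iii)] $T$ is a torus, and $R/N(\Ga\cap R)$ is an $\Aff(X)$-invariant factor torus of $T$, of dimension $\dim R/N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Borel's density theorem, the stabilizer of the subspace contains the non-compact simple factors of $G/R$. By $(*)$, these generate a dense subgroup together with the image of $\Ga$.

(ii) By Auslander's theorem \cite[Theorem 8.24]{Ra}, the identity component of $\overline{R\Ga}/R$ is solvable. It is normal by (i), hence trivial. So $R\Ga$ is closed and $\Ga\cap R$ is a lattice in $R$. The remaining assertions are Mostow's theorems on lattices in solvable groups \cite[Chapter III]{Ra}.

(iii) This follows from (ii), since $G/[G,G]=R/[G,R]$ and $[G,R]\subset N$.
\end{proof}

We use two results of Bekka and Guivarc'h. By \cite[Theorem 5]{BG}, a countable group of affine transformations of a torus has no spectral gap if and only if its automorphism part is amenable on some non-trivial invariant factor torus, and ``amenable'' may be replaced here by ``virtually abelian''. By \cite[Theorem 4(i)]{BG}, a group of affine transformations of a nilmanifold is ergodic if it is ergodic on the maximal torus factor.

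When $G$ has no compact simple quotient, the first of these results and Proposition~\ref{Pro-SS} show that (ii) and (iii) are equivalent. In general, (i) implies (ii), because $\Xss$ is a factor of $X$ and because of Proposition~\ref{Pro-Torus}. It remains to prove that (ii) implies (i). So assume (ii).

\medskip\noindent
$\bullet$ \emph{First step:} We have $R=N$.

Indeed, as in the proof of Theorem~\ref{Theo-Amen}, $D(H)$ acts on $R/N$ through a finite group. If $R\neq N$, Lemma~\ref{Lem-Structure}(iii) shows that $H$ has no spectral gap on $T$.

\medskip
Set $\La=\Ga\cap N$ and $V=N/[N,N]$, and let $V_\Z^*$ be the lattice of linear forms on $V$ which are integral on the image of $\La$. The group $G$ acts on $V^*$ through $G/R$, and $\Ga$ and the $\vfi_h$ preserve $V_\Z^*$.

Let $H_0$ be a normal subgroup of finite index in $H$ whose image in $GL(\mathfrak n)$ has connected Zariski closure. Let $B$ be the subgroup given by Lemma~\ref{Lem-Chain} for $H_0$, and let $B^\perp\subset V^*$ be the annihilator of its image in $V$.

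Call a finite-dimensional real $H_0$-module \emph{tame} if it has an invariant flag on whose successive quotients $H_0$ acts by similarities. This class is closed under submodules, quotients, duals, finite sums and tensor products. On a tame module, the image of $H_0$ has amenable closure, since it lies in a closed solvable-by-compact group. By Lemma~\ref{Lem-Chain}(i), $B^\perp$ is tame. As $H_0$ is normal, so is the finite sum $\sum_{h\in H}D(h)B^\perp$.

\medskip\noindent
$\bullet$ \emph{Second step:} No non-zero $\chi\in V_\Z^*$ satisfies $G\chi\subset B^\perp$.

Suppose that $\chi$ does. Let $W$ be the span of the vectors $\vfi_h\ga\chi$ with $h\in H$ and $\ga\in\Ga$. This subspace is rational and invariant under $\Ga$ and the $\vfi_h$. By Lemma~\ref{Lem-Structure}(i) it is $G$-invariant, and hence $D(H)$-invariant. Each $\vfi_h$ is $D(h)$ composed with an inner automorphism, so $W\subset\sum_hD(h)B^\perp$. Thus $W$ is tame.

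Let $\bar S$ be the quotient of $G$ by the kernel of its action on $W$. It is semisimple. The image $\bar\Ga$ of $\Ga$ is discrete, since it preserves the lattice $W\cap V_\Z^*$. So $\bar S/\bar\Ga$ is an $H$-invariant factor of $\Xss$. The Lie algebra of $\bar S$ is an $H_0$-submodule of $W\otimes W^*$, so it is tame.

If $\bar S$ were not compact, dividing it by its compact simple factors would give a non-trivial factor of $\Xss$ on which $D(H)$ has amenable closure. By Proposition~\ref{Pro-SS}, this contradicts (ii). So $\bar S$ is compact. Then $\bar\Ga$ is finite, and it is dense by $(*)$. Hence $\bar S$ is trivial.

Thus $G$ acts trivially on $W$. The elements of $W\cap V_\Z^*$ therefore define characters of $N/[G,N]=G/[G,G]$ which are trivial on $\La$. They form the dual of a non-trivial $H$-invariant factor torus $\bar T$ of $T$. The image of $D(H)$ in $\Aut(\bar T)$ is discrete in $GL(W)$ and has amenable closure, so it is amenable. Hence $H$ has no spectral gap on $T$, a contradiction.

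\medskip\noindent
$\bullet$ \emph{Third step:} We have $L^2(X)^B=L^2(\Xss)$.

For $0\neq\chi\in V_\Z^*$, the set $\{g\in G:g\chi\in B^\perp\}$ is a proper analytic subset of $G$, by the second step. So it is a null set. Therefore, for almost every $g$, no non-trivial character of the torus $N/[N,N]\La$ is trivial on $g^{-1}Bg$. For such $g$, the group $g^{-1}Bg$ is ergodic on this torus, and hence on $N/\La$.

Let $f\in L^2(X)^B$. For almost every $g$, the function $n\La\mapsto f(gn\Ga)$ is invariant under $g^{-1}Bg$, hence constant. So $f$ is a function on $G/N\Ga=\Xss$. The reverse inclusion is obvious.

\medskip
By the third step and Corollary~\ref{Cor-Major}, $H_0$ has no almost invariant vectors in $L^2(X)\ominus L^2(\Xss)$, and neither has $H$. Since $H$ has a spectral gap on $\Xss$, it has one on $X$. $\blacksquare$

\section{Examples}\label{S-Exa}

\begin{example}\label{Exa-Counter}
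Let $\Ga_0$ be a lattice in $SL_2(\R)$ which is a free group, and let $\theta:\Ga_0\to\R$ be a homomorphism taking an irrational value. Set
$$G=SL_2(\R)\times\R,\qquad\Ga=\{(\ga,\theta(\ga)+n):\ga\in\Ga_0,\ n\in\Z\}.$$
Then $\Ga$ is a lattice, and $X=G/\Ga$ is a circle bundle over $SL_2(\R)/\Ga_0$. Let $H=SL_2(\Z)\times\{0\}$ act by translations. It acts trivially on $T=\R/\Z$. By Proposition~\ref{Pro-Torus}, it has no spectral gap on $X$.

The subgroup $SL_2(\R)\Ga$ is dense in $G$, so $SL_2(\R)$ is ergodic on $X$. By the Howe--Moore theorem, the matrix coefficients of $H$ on $L^2_0(X)$ vanish at infinity. Let $Y$ be any non-trivial measurable factor of the $H$-space $X$. Then $H$ acts on $Y$ with finite kernel, and its image in the unitary group of $L^2(Y)$ is strongly discrete.

In particular, if $Y=\bar G/\bar\Ga$ is a homogeneous factor, the image of $H$ in $\Aff(Y)$ is discrete, hence closed, and it is not amenable. This answers in the negative the question asked after Corollary~2 in \cite{BG}.
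\end{example}

\begin{remark}\label{Rem-Positive}
Suppose that $G$ has no compact simple quotient and that the image $F$ of $\Ga$ in $T$ is finite. This holds, for instance, if $G$ is solvable or perfect. Then $T/F$ is a factor of $X$, and it is isogenous to $T$. So Theorem~\ref{Theo1} gives a positive answer to that question: if $H$ has no spectral gap, then $X$ has a non-trivial $H$-invariant homogeneous factor on which $H$ acts through a group of affine transformations with amenable closure.
\end{remark}

\begin{example}\label{Exa-Compact}
Let $G=SU(2)\ltimes\R^3$, where $SU(2)$ acts by rotations, and let $\Ga=\Z^3$. Then $(*)$ fails, $\Xss=SU(2)$, and $T$ is a point. Let $H$ be a countable subgroup of $SU(2)$ with a spectral gap on $SU(2)$; such subgroups exist, see \cite{Lu}. Condition (ii) of Theorem~\ref{Theo1} holds. However, the map $(k,x)\mapsto kx\Ga$ identifies $X$ with $SU(2)\times\R^3/\Z^3$, and $H$ acts only on the first coordinate. So the action on $X$ is not even ergodic.
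\end{example}

\end{document}
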